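\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}
\newtheorem{opq}{Open Question}

\title{The rates of growth of marginally unstable switching systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all possible rates of growth of linear switching systems with zero Lyapunov exponent, in discrete and in continuous time. A nondecreasing function $f$ is, up to constant factors, the largest amplification that some such system achieves by time $t$ if and only if $f(2t)=O(f(t))$. Each such rate is realized at all times by two nonnegative matrices in discrete time, and by two real matrices or three Metzler matrices in continuous time. In particular, unbounded growth can be arbitrarily slow. This answers the three open questions of Protasov and Jungers (2015) and extends the recent realization of the powers $n^\gamma$ by Colbrook and Stepaniants. We also show that the largest norm of a product of length exactly $n$ is comparable to its running maximum for all $n$ if the matrices are nonnegative, and for most $n$ in general. A pair of rational matrices shows that exceptional lengths do occur, which answers a question of Varney and Morris in the negative.

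\begin{flushright}
\textbf{AMS 2020} {\em subject classification: 15A60, 93C30, 39A30}
\end{flushright}
\end{abstract}

\section{Introduction}

Let $\cA$ be a compact family of real $d\times d$ matrices. It defines a discrete time switching system
\begin{equation}\label{dis}
x(n+1)\ =\ A(n)\,x(n),\qquad A(n)\in\cA ,
\end{equation}
and a continuous time switching system
\begin{equation}\label{cont}
\dot x(t)\ =\ A(t)\,x(t),\qquad A(t)\in\cA ,
\end{equation}
where the switching law $A(\cdot)$ is measurable. In both cases we put
$$
M(t)\ =\ \sup \|x(t)\|,\qquad G(t)\ =\ \sup_{s\le t}M(s),
$$
the first supremum being over all trajectories with $\|x(0)\|=1$. In discrete time, $M(n)=M_n$ is defined for integer $n\ge0$ and is the largest norm of a product of $n$ matrices from $\cA$. We use the $\ell^1$ norm and its operator norm. The notation $f\asymp g$ means that $f/g$ stays between two positive constants, and $c,C$ denote positive constants that may change from line to line.

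\begin{defi}
A system is marginal if $\frac1t\log M(t)\to0$ as $t\to\infty$, and marginally unstable if in addition $M$ is unbounded. We call $G$ its growth function.
\end{defi}

Thus (\ref{dis}) is marginal when the joint spectral radius (JSR) of $\cA$ is one, and (\ref{cont}) is marginal when its Lyapunov exponent is zero. A system is {\em positive} if its matrices are nonnegative (discrete time) or Metzler, i.e., nonnegative off the diagonal (continuous time).

Every marginal system satisfies $1\le M(t)\le C(1+t)^{d-1}$. Chitour, Mason and Sigalotti~\cite{CMS} lowered the exponent to the resonance degree. The growth is an integer power for one matrix, and also for finite families of integer matrices in discrete time~\cite{JPB,BCH}. Guglielmi and Zennaro~\cite{GZ} obtained fractional powers with infinite families. Protasov and Jungers~\cite[Theorem~2]{PJ} found a pair of matrices with $M_n\le Cn^{1/3}$, this order being attained along a subsequence. They asked whether unbounded growth can be arbitrarily slow, how slow it can be for positive systems, and whether it can be sublinear in continuous time.

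Later, Morris~\cite{Mo1} found pairs that grow arbitrarily slowly along one sequence of times, but almost linearly along another. Varney and Morris~\cite{VM} constructed a pair with $M_n\asymp n^{1/3}$. They asked whether the inequalities
\begin{equation}\label{vm}
M_{n+m}\ \ge\ c\,M_n,\qquad M_{mn}\ \le\ C_m M_n\qquad (m,n\ge1)
\end{equation}
hold for every marginal system (their Question~1), and which powers of $n$ occur for finite families (their Question~2). The strongest result known to us is due to Colbrook and Stepaniants~\cite[Section~3]{CS}: for every $\gamma\ge0$ there is a pair of real matrices with $M_n\asymp n^\gamma$. Here we describe the whole set of possible rates.

\smallskip

{\bf Outline.} In Section~2 we state the characterization (Theorem~\ref{main}), deduce the answers to the questions of~\cite{PJ}, and prove necessity by means of a trace identity. Sections~3 and~4 contain the constructions in discrete and in continuous time. In Section~5 we compare $M$ with $G$. They are equivalent for positive systems, and equivalent at most times for all systems (Theorem~\ref{most}). Nevertheless, both inequalities in~(\ref{vm}) can fail (Theorem~\ref{dip}). Section~6 lists what remains open.

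\section{Characterization of the rates of growth}

\begin{defi}
A function $f:[0,\infty)\to(0,\infty)$ is doubling, with constant $K$, if it is nondecreasing and $f(2t)\le Kf(t)$ for all $t\ge0$.
\end{defi}

\begin{theorem}\label{main}
For a nondecreasing function $f:[0,\infty)\to(0,\infty)$, the following are equivalent:

a) $G\asymp f$ for some marginal system, in discrete or in continuous time;

b) $f$ is doubling;

c) $M_n\asymp f(n)$ for a marginal discrete time system of two nonnegative matrices;

d) $M(t)\asymp f(t)$ for a marginal continuous time system of three Metzler matrices;

e) $M(t)\asymp f(t)$ for a marginal continuous time system of two real matrices.

\noindent If $f$ is doubling with constant $K$, then the matrices in c), d), e) can be taken of size $O(1+\log K)$, and in c) and d) so that a single trajectory satisfies $\|x(t)\|\asymp f(t)$.
\end{theorem}

\begin{remark}
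{\em Besides the powers $t^\gamma$, the theorem covers $t^\gamma(\log t)^\beta$ for $\gamma>0$ and $\beta\in\re$, all iterated logarithms, and rates that oscillate between these. One matrix gives only integer powers, so the number of matrices in c) and e) is optimal. The order of the dimension is optimal too, since $f(t)=(1+t)^\gamma$ has $K=2^\gamma$ and requires $d\ge\gamma+1$.}
\end{remark}

\begin{corollary}\label{slow}
Let $a:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are marginally unstable systems of each of the types c), d), e) with $M(t)=o(a(t))$.
\end{corollary}

{\tt Proof.} The function $g(t)=\inf_{0\le s\le t}a(s)\frac{1+t}{1+s}$ is nondecreasing and unbounded, $g\le a$, and $g(2t)\le2g(t)$. Apply Theorem~\ref{main} to $f=g^{1/6}$.
\eop

This settles Open Questions 1--3 of~\cite{PJ}. The growth can be arbitrarily slow, positive systems have no minimal rate, and both statements hold in continuous time as well.

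\begin{ex}
{\em Theorem~3 in the arXiv version of~\cite{Bui} asserts that a finite nonnegative family with JSR one satisfies $M_n\asymp n^r$ for an integer $r$. This is incompatible with Theorem~\ref{main}. The lower bound in that proof adds contributions coming from different products. Here is a small counterexample:
$$
A=\begin{pmatrix}1&3/4&0&0\\0&1/4&0&0\\0&0&1/2&0\\0&0&0&1\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&0&0\\1&0&1&0\\0&0&0&1\\0&0&0&1\end{pmatrix}.
$$
The powers of $A$ are bounded, and the vectors $(0,y,1,1)^T$, $y\ge1$, span the range of $B$. On these vectors $BA^\ell$ acts by $y\mapsto y+2^{-\ell}-4^{-\ell}y$. This map has the attracting fixed point $2^\ell$, and it increases $y$ by at most $1/(4y)$. So $M_n$ is unbounded, while $M_n=O(\sqrt n)$.}
\end{ex}

Each of c), d), e) obviously implies a). Before proving that a) implies b), we observe that
\begin{equation}\label{step}
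M(t+s)\ \le\ M(t)M(s).
\end{equation}
Given a continuous time system, let $\cA'$ be the closure of the set of its transition matrices over unit time. Then $M_n(\cA')=M(n)$, and (\ref{step}) gives $cM(\lceil t\rceil)\le M(t)\le CM(\lfloor t\rfloor)$. If $\cA$ is Metzler, then $\cA'$ is nonnegative. So it suffices to prove necessary conditions in discrete time.

We need the following classical fact of invariant theory (see~\cite{Pr}).

\begin{lemma}\label{trace}
Let $\nu=2^d$. For $d\times d$ matrices, $X_1\cdots X_\nu$ is identically equal to a fixed linear combination of expressions
$$
{\rm tr}(W_1)\cdots{\rm tr}(W_r)\,W_0,\qquad r\ge1,
$$
where $W_0,\dots,W_r$ are monomials that together contain each $X_i$ exactly once, and only $W_0$ may be empty.
\end{lemma}

{\tt Proof.} The Nagata--Higman theorem~\cite{H} says that if $x^d=0$ for all elements of an associative algebra (without unit) over a field of characteristic zero, then every product of $\nu$ elements is zero. Apply it to the free algebra modulo the ideal generated by all $d$th powers. We find that $x_1\cdots x_\nu$ is a linear combination of terms
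$$
u\,\Bigl(\sum_{\sigma}v_{\sigma(1)}\cdots v_{\sigma(d)}\Bigr)\,u',
$$
where $\sigma$ runs over all permutations, $u,u',v_i$ are monomials, and the $v_i$ are nonempty. By homogeneity we may keep only the terms containing each variable once. By the Cayley--Hamilton theorem and Newton's formulas, $X^d$ is a linear combination of terms ${\rm tr}(X^{i_1})\cdots{\rm tr}(X^{i_r})X^{i_0}$ of total degree $d$, with $r\ge1$ and $i_1,\dots,i_r\ge1$. Polarize this identity and substitute it for the sums in brackets.
\eop

{\tt Proof of Theorem~\ref{main}, a) $\Rightarrow$ b).} Since the JSR is one, every product of matrices from $\cA$ has spectral radius at most one. Its trace is therefore at most $d$ in modulus. Split a product of length $n\ge\nu$ into $\nu$ consecutive products $X_1,\dots,X_\nu$, each of length at least $\lfloor n/\nu\rfloor\ge n/(2\nu)$, and apply Lemma~\ref{trace}. Every $W_0$ omits some $X_i$, so it is a product of length at most $\vartheta n$, where $\vartheta=1-\frac1{2\nu}$. Thus $M_n\le CG(\vartheta n)$ for $n\ge\nu$. As $G\ge1$, we get $G(t)\le CG(\vartheta t)$ for all $t\ge0$. A fixed number of iterations gives $G(2t)\le CG(t)$.
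\eop

\section{Prescribed growth in discrete time}

In the example of~\cite{CS}, a run of one matrix followed by a resetting matrix acts on a coordinate $y$ by $y\mapsto(1-\varepsilon)y+\gamma$, with exponentially small loss $\varepsilon$ and gain $\gamma$. We use this mechanism, but our runs are binary words. The function $f$ is stored in the digits of one real number. A run gains more if it contains more ones, and loses more if it departs from those digits. Comparing a word with the digits of a real parameter goes back to Rabin~\cite{R}, and obtaining nonnegativity by damping the signed coordinates goes back to Turakainen~\cite{T}.

Let $f$ be doubling with constant $K$. Put $k=1+\lfloor5\log_2K\rfloor$ and, for integer $L\ge0$,
$$
T_L=(L+1)\,9^L,\qquad s_L=\Bigl\lfloor\frac1k\log_2\frac{f(T_L)}{f(1)}\Bigr\rfloor,\qquad h_L=2^{s_L}.
$$
Then $s_0=0$ and
\begin{equation}\label{hk}
h_L^{\,k}\ \asymp\ f(T_L).
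\end{equation}
Since $9T_L\le T_{L+1}\le18T_L$, we have $f(T_{L+1})\le K^5f(T_L)\le2^kf(T_L)$. Hence $\xi_L=s_L-s_{L-1}\in\{0,1\}$ for $L\ge1$. Let
$$
\theta\ =\ \sum_{j\ge1}\xi_j3^{-j}\ \in\ [0,1/2].
$$
For a binary word $w=w_1\dots w_\ell$, possibly empty, we write $|w|=\ell$, $|w|_1=\sum w_j$ and $[w]=\sum w_j3^{-j}$. Its {\em loss} and {\em gain} are
$$
\varepsilon(w)=\tfrac12\bigl(9^{-\ell}+(\theta-[w])^2\bigr)\in(0,1),\qquad \gamma(w)=9^{-\ell}\,2^{|w|_1}.
$$

\begin{lemma}\label{gain}
If $w=\xi_1\dots\xi_\ell$, then $\varepsilon(w)\ge\frac12 9^{-\ell}$ and $h_\ell\,\varepsilon(w)\le\gamma(w)\le2h_\ell\,\varepsilon(w)$. For every word $w$ and every $L\ge0$,
\begin{equation}\label{key}
\gamma(w)\ \le\ 16\,h_L\,\varepsilon(w)\ +\ h_L\,\frac{|w|+1}{T_L}\,.
\end{equation}
\end{lemma}

{\tt Proof.} For $w=\xi_1\dots\xi_\ell$ we have $\gamma(w)=9^{-\ell}h_\ell$ and $0\le\theta-[w]\le\frac12 3^{-\ell}$. This gives the first assertion, and also (\ref{key}) for such words with $\ell\le L$.

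Appending a letter never increases the gain. So if $w$ begins with $\xi_1\dots\xi_L$, then $\gamma(w)\le9^{-L}h_L\le h_L(|w|+1)/T_L$.

In the remaining case, $w$ first differs from $\xi$ at a position $j\le L$. Then $|\theta-[w]|\ge3^{-j}-\sum_{i>j}3^{-i}=\frac12 3^{-j}$, so $\varepsilon(w)\ge\frac18 9^{-j}$. On the other hand, $\gamma(w)\le2\cdot9^{-j}h_{j-1}\le16h_L\varepsilon(w)$.
\eop

{\tt Proof of Theorem~\ref{main}, b) $\Rightarrow$ c).}

{\bf 1) Three matrices with an invariant cone.} For $b=0,1$ let
$$
Q_b=\begin{pmatrix}1&0&0\\-b&3&0\\b&-6b&9\end{pmatrix},\qquad \bar z=\tfrac12(1,\theta,\theta^2)^T,\qquad \lambda=(1,0,1)^T.
$$
Then $\|Q_b\|=9$, $\|\bar z\|\le1$, and $Q_b(1,x,x^2)^T=(1,3x-b,(3x-b)^2)^T$. Take the space $\re^{5k+1}$ with coordinates $y_0\in\re$ and $(y_i,z_i,g_i)\in\re\times\re^3\times\re$, $i=1,\dots,k$. We define three linear maps, all fixing $y_0$. Primes denote the new values.
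$$
\begin{array}{llll}
A_b\ (b=0,1):\ & y_i'=y_i, & z_i'=\frac19Q_bz_i,\ & g_i'=\frac19 2^b g_i;\\[4pt]
A_2\ \mbox{(reset)}: & y_i'=y_i-\lambda^Tz_i+g_i,\ & z_i'=y_i'\,\bar z, & g_i'=y_{i-1}'.
\end{array}
$$
Since $|\lambda^Tz|\le\|z\|$, they preserve the polyhedral cone
$$
\cK\ =\ \{\,y_0\ge0,\ \ \|z_i\|\le y_i,\ \ g_i\ge0,\ \ i=1,\dots,k\,\}.
$$
This cone has $7k+1$ generators $v_j$, which we normalize so that the functional $\varphi=\sum_{i\ge0}y_i+\sum_{i\ge1}g_i$ equals one on each. Write $A_bv_j=\sum_i(\tilde A_b)_{ij}v_i$ with nonnegative coefficients. The map $p\mapsto\sum p_jv_j$ sends nonnegative trajectories $p(n)$ of the family $\{\tilde A_0,\tilde A_1,\tilde A_2\}$ onto trajectories $x(n)$ of $\{A_0,A_1,A_2\}$ in $\cK$, and $\|p(n)\|=\varphi(x(n))$. So it suffices to estimate $\varphi$.

Just after a reset we have $z_i=y_i\bar z$ and $g_i=y_{i-1}$. Suppose that we then apply $A_{w_1},\dots,A_{w_\ell}$ in this order, and reset again. This {\em cycle} takes time $|w|+1$. The maps $x\mapsto3x-w_j$ carry $\theta$ to $3^\ell(\theta-[w])$, so the effect of the cycle is
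\begin{equation}\label{cycle}
y_i'\ =\ (1-\varepsilon(w))\,y_i+\gamma(w)\,y_{i-1},\qquad i=1,\dots,k .
\end{equation}

{\bf 2) The upper bound.} Consider a trajectory of duration at most $T_L$ that starts in $\cK$ with $\varphi=1$. The maps $A_0,A_1$ do not increase $\varphi$. Hence all $y_i$ are at most one after the first reset. Suppose that $y_{i-1}\le R$ after every reset, where $R\ge1$. By (\ref{key}) and (\ref{cycle}), each cycle satisfies
$$
y_i'-16h_LR\ \le\ (1-\varepsilon(w))\,(y_i-16h_LR)+h_LR\,\frac{|w|+1}{T_L}.
$$
The positive part of $y_i-16h_LR$ is initially zero, and the numbers $|w|+1$ sum to at most $T_L$. Therefore $y_i\le17h_LR$ after every reset. By induction on $i$, we get $y_i\le(17h_L)^i$. After a reset $\varphi\le2\sum y_i$, so $\varphi\le Ch_L^{\,k}$ on the whole trajectory. By (\ref{hk}) and doubling, the growth function of $\{\tilde A_0,\tilde A_1,\tilde A_2\}$ is at most $Cf$.

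\smallskip

{\bf 3) A trajectory attaining the bound.} Start with $y_0=g_1=1$ and all other coordinates zero. For $L=0,1,2,\dots$ in turn, perform {\em phase} $L$, which consists of $2k\cdot9^L$ cycles with the word $\xi_1\dots\xi_L$. We claim that once $2i\cdot9^L$ cycles of phase $L$ have been made, the inequality $y_i\ge(h_L/2)^i$ holds forever.

This is clear for $i=0$. Suppose that $y_{i-1}\ge R$ from some moment of phase $L$ on. All later cycles have $\gamma\ge h_L\varepsilon$ by Lemma~\ref{gain}. By (\ref{cycle}), each of them multiplies the positive part of $h_LR-y_i$ by at most $1-\varepsilon$. After $2\cdot9^L$ further cycles of phase $L$, this positive part is at most $e^{-1}h_LR$, and it never increases again. The claim follows.

Phase $L$ ends at time $2k(T_0+\dots+T_L)\le3kT_L$. Hence for $3kT_L\le n\le3kT_{L+1}$ we have $\varphi(x(n))\ge(h_L/2)^k\ge cf(n)$. For $n<3k$ we use $\varphi\ge y_0=1$.

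\smallskip

{\bf 4) Reduction to two matrices.} We use a variant of a standard device (see~\cite{BT,VM}). On five copies of $\re^{7k+1}$ define
\begin{align*}
U(p_0,\dots,p_4)&=(0,p_0,p_1,p_2,p_3),\\
D(p_0,\dots,p_4)&=(\tilde A_0p_2+\tilde A_1p_3+\tilde A_2p_4,0,0,0,0).
\end{align*}
In a product of $n$ matrices $U,D$, each block column has at most one nonzero block, and that block is a product of at most $n$ matrices $\tilde A_b$. Thus $M_n(\{U,D\})\le Cf(n)$.

The product $DU^{b+2}$ acts on the first copy as $\tilde A_b$. So the trajectory of step~3 yields a nonnegative trajectory of $\{U,D\}$, slowed down at most five times. By doubling, its norm is $\asymp f(n)$. Hence $M_n\asymp f(n)$. A doubling function grows at most polynomially, so the pair is marginal.
\eop

We record for later use that this pair satisfies
\begin{equation}\label{dud}
DUD\ =\ 0 .
\end{equation}

\section{Prescribed growth in continuous time}

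If $P^2=P$, then
\begin{equation}\label{exp}
e^{s(P-I)}\ =\ e^{-s}I+(1-e^{-s})P .
\end{equation}
So a product of $n$ projections can be imitated in continuous time of order $n\log n$. We shall arrange that no switching law does this essentially faster, because fast switching produces, with substantial weight, products that vanish by (\ref{dud}).

Let $f$ be doubling with constant $K$. The function $\tilde f(t)=f(t\log(t+2))$ is doubling with constant $K^2$, and $\tilde f(t/\log t)\asymp f(t)$ for $t\ge2$. Let $U,D$ be the pair constructed in Section~3 for $\tilde f$. On three copies of its space, indexed by $a\in\{0,1,2\}$ modulo 3, define nonnegative matrices $P_0,P_1,P_2$ by
$$
(P_ax)_a=x_a+Ux_{a-1}+Dx_{a+1},\qquad (P_ax)_b=0\quad(b\ne a).
$$
Clearly $P_a^2=P_a$. For a word $\omega=a_1\dots a_n$ put $P_\omega=P_{a_n}\cdots P_{a_1}$. The {\em reduced form} of $\omega$ is obtained by replacing each run of equal letters by one letter. It has the same product, and we denote its length by $r(\omega)$.

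Along a reduced word, each step $a\to a+1$ applies $U$ and each step $a\to a-1$ applies $D$. This has three consequences.

\smallskip

(i) $\|P_\omega\|\le C\tilde f(r(\omega))$.

(ii) $P_{ababa}=0$ whenever $a\ne b$, by (\ref{dud}).

(iii) There are an infinite reduced word $a_1a_2\dots$ and a vector $v_0\ge0$ such that $v_n=P_{a_n}\cdots P_{a_1}v_0$ satisfies $\|v_n\|\asymp\tilde f(n)$.

\smallskip

Let $\cL$ be the set of matrices $I+\sum_a\pi_a(P_a-I)$ with $\pi_a\ge0$ and $\sum_a\pi_a\le\frac12$.

\begin{lemma}\label{lazy}
Every product of $m$ matrices from $\cL$ has norm at most $Cf(m)$.
\end{lemma}

{\tt Proof.} We may assume that $m$ is large. The product equals $\E P_\omega$ for a random word $\omega$ read from $m$ independent slots. Each slot holds the letter $a$ with the probability $\pi_a$ of the corresponding factor, and is blank otherwise. Divide the slots into $\lceil m/l\rceil$ consecutive groups of at most $l=\lfloor\frac12\log_2m\rfloor$ slots, and let $\omega_j$ be the word in the $j$th group.

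Call a group {\em busy} if $\omega_j$ contains $\kappa=01010$ as a subsequence. Let $p_j$ be the probability of this event, and $q_j$ the probability that $\omega_j=\kappa$. Each slot is blank with probability at least $\frac12$. Summing over the possible positions of the five letters, we obtain $q_j\ge2^{-l}p_j\ge\delta p_j$, where $\delta=m^{-1/2}$.

Let $\beta$ be the number of busy groups. If $P_\omega\ne0$, then no $\omega_j$ equals $\kappa$, by (ii). By independence,
$$
\E\bigl[\mathbf 1_{\{P_\omega\ne0\}}(1+\delta)^{\beta}\bigr]\ \le\ \prod_j(1+\delta p_j-q_j)\ \le\ 1 .
$$
So the event $\{P_\omega\ne0,\ \beta>m^{2/3}\}$ has probability at most $\exp(-\frac12m^{1/6})$. By (i), $\|P_\omega\|$ is bounded by a power of $m$, so this event contributes $O(1)$ to $\E\|P_\omega\|$.

Now let $P_\omega\ne0$ and $\beta\le m^{2/3}$. By (ii), any five consecutive letters in the reduced form of $\omega_j$ include all three symbols. Hence every group with $r(\omega_j)\ge25$ is busy, and
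$$
r(\omega)\ \le\ 25\lceil m/l\rceil+l\,m^{2/3}\ \le\ Cm/\log m .
$$
By (i), $\|P_\omega\|\le Cf(m)$.
\eop

Doubling gives $f(m)\le Kf(t)(1+m/t)^{\log_2K}$ for $t>0$. Hence, if $t\ge1$ and $m$ is a Poisson random variable with mean $t$ or $2t$, then
\begin{equation}\label{poi}
\E f(m)\ \le\ Cf(t).
\end{equation}
Below we write transition matrices as averages over Poisson processes, as in the uniformization of Markov chains. Only large $t$ needs attention, since $M$ is bounded above and away from zero on bounded intervals.

\medskip

{\tt Proof of Theorem~\ref{main}, b) $\Rightarrow$ d).} Take the Metzler matrices $P_a-I=2(L_a-I)$, where $L_a=\frac12(I+P_a)\in\cL$. For a switching law $a(\cdot)$, the Peano--Baker series gives the transition matrix
\begin{align*}
\Phi(t)\ &=\ e^{-2t}\sum_{m\ge0}2^m\int_{0<t_1<\dots<t_m<t}L_{a(t_m)}\cdots L_{a(t_1)}\,dt_1\cdots dt_m\\
&=\ \E\,L_{a(t_m)}\cdots L_{a(t_1)},
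\end{align*}
where $t_1<\dots<t_m$ are the points of a Poisson process of intensity 2 on $[0,t]$. Lemma~\ref{lazy} and (\ref{poi}) yield $M(t)\le Cf(t)$.

For the lower bound, start at $v_0$ and, for $n=1,2,\dots$, use the matrix $P_{a_n}-I$ for time $2\log(n+1)$. We have $\prod_{n\ge1}(1-(n+1)^{-2})=\frac12$. By (\ref{exp}) and nonnegativity, at time $s$ after the start of the $n$th interval,
$$
x(t)\ \ge\ \tfrac12\bigl(e^{-s}v_{n-1}+(1-e^{-s})v_n\bigr)
$$
coordinatewise. Here $t\asymp n\log n$ for $n\ge2$, so $\|x(t)\|\ge c\tilde f(n)\ge cf(t)$.
\eop

{\tt Proof of Theorem~\ref{main}, b) $\Rightarrow$ e).}

{\bf 1) The matrices.} We construct matrices $B(u)$ depending affinely on $u\in[0,2]$. Every measurable function $u(\cdot)$ with values in $[0,2]$ is a weak-$*$ limit of functions with values in $\{0,2\}$, and the transition matrices then converge. So the pair $\{B(0),B(2)\}$ has the same $M(t)$ as the whole segment.

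Given $u(\cdot)$, an interval $[s,t]$ and distinct $b,c\in\{0,1,2\}$, put
$$
I_b=\int_s^t(u(s_1)-b)\,ds_1,\qquad I_{bc}=\iint_{s<s_1<s_2<t}(u(s_1)-b)(u(s_2)-c)\,ds_1\,ds_2,
$$
$$
\pi_a(s,t)=\eta\,e^{-(t-s)}(I_{bc}I_{cb})^2,\qquad\mbox{where }\{a,b,c\}=\{0,1,2\}.
$$
Since $|I_{bc}|\le2(t-s)^2$, we can fix $\eta>0$ so small that always $\sum_a\pi_a\le\frac12$. These functions recognize the value of $u$ in the following sense.

\smallskip

(iv) If $u=b$ on an initial part of $[s,t]$ and $u=c$ on the rest (either part may be empty), then $I_{bc}=0$. So $\pi_a(s,t)=0$ for the third letter $a$.

(v) If $u=a$ on $[s,t]$ and $1\le t-s\le3$, then $\pi_a(s,t)\ge\eta e^{-3}/16$.

\smallskip

Let $\zeta(s,t)$ be the vector whose first coordinate is 1 and whose other coordinates are $e^{-(t-s)}$ times the monomials of degree at most 4 in the nine quantities $I_b,I_{bc}$. Since $\partial_tI_b=u(t)-b$ and $\partial_tI_{bc}=(u(t)-c)I_b$, we have
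$$
\partial_t\zeta=R(u(t))\,\zeta,\qquad \zeta(s,s)=\zeta_0 .
$$
Here $\zeta_0$ is a fixed vector, and $R(u)=0\oplus(N(u)-I)$ with $N(u)$ affine in $u$ and strictly triangular in a suitable order of the monomials. Therefore the transition matrices $\Psi(t,s)$ of this equation are bounded, uniformly in $u(\cdot)$ and $s\le t$. There are fixed vectors $\mu,\mu_a$ with $\mu^T\zeta=1$ and $\mu_a^T\zeta=\pi_a$. Define
$$
J=\zeta_0\mu^T\otimes I+\sum_a\zeta_0\mu_a^T\otimes(P_a-I),\qquad B(u)=R(u)\otimes I+J-I .
$$

{\bf 2) The upper bound.} Iterating the variation of constants formula, we obtain the transition matrix of $B(u(\cdot))$ in the form
$$
\Phi(t)=\E\bigl[(\Psi(t,t_m)\otimes I)\,J\,(\Psi(t_m,t_{m-1})\otimes I)\cdots J\,(\Psi(t_1,0)\otimes I)\bigr],
$$
where $t_1<\dots<t_m$ form a Poisson process of intensity 1 on $[0,t]$. The range of $J$ consists of vectors $\zeta_0\otimes x$, and
\begin{gather*}
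J\,(\Psi(t,s)\otimes I)(\zeta_0\otimes x)=\zeta_0\otimes L(s,t)x,\\
L(s,t)=I+\sum_a\pi_a(s,t)(P_a-I)\ \in\ \cL .
\end{gather*}
Lemma~\ref{lazy} and (\ref{poi}) again give $M(t)\le Cf(t)$.

\smallskip

{\bf 3) The lower bound.} Put $t_0=0$. Given the Poisson points, let each $t_i$, $i\ge1$, independently emit the letter $a$ with probability $\pi_a(t_{i-1},t_i)$, and nothing otherwise. If $\omega$ is the emitted word, the formulas above give
\begin{equation}\label{emit}
(\mu^T\otimes I)\,\Phi(t)\,(\zeta_0\otimes v_0)\ =\ \E\,P_\omega v_0 .
\end{equation}
Divide $[0,t]$ into $n$ equal intervals, and set $u=a_j$ on the $j$th one, with $a_j$ from (iii). Suppose that every interval contains two consecutive Poisson points of which the second emits a letter. Then each $[t_{i-1},t_i]$ meets at most two intervals. By (iv), it can emit only $a_j$ if it lies in the $j$th interval, and only $a_j$ or $a_{j+1}$ if it passes into the next one. So the reduced form of $\omega$ is $a_1\dots a_n$.

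Each interval contains $\lfloor t/(3n)\rfloor$ disjoint segments of length 3. For each segment, consider the event that it contains exactly two points, one in its first third and one in its last third, and that the latter emits a letter. These events are independent. By (v), their probabilities are at least an absolute constant $p>0$. So our supposition fails with probability at most $n(1-p)^{\lfloor t/(3n)\rfloor}$. This is less than $\frac12$ if $n=\lfloor c_0t/\log t\rfloor$, with $c_0$ a small constant and $t$ large.

Since $P_\omega v_0\ge0$, the right-hand side of (\ref{emit}) is at least $\frac12v_n$ coordinatewise. Thus $M(t)\ge c\tilde f(n)\ge cf(t)$. Both constructions of this section multiply the size of $U,D$ by an absolute constant, and the proof of Theorem~\ref{main} is complete.
\eop

\section{Monotonicity of the growth: a theorem and a counterexample}

Theorem~\ref{main} describes all growth functions $G$. Must $M$ itself be equivalent to $G$? We treat discrete time. By the observation following (\ref{step}), the next theorem carries over to continuous time, with Lebesgue measure in place of counting.

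\begin{theorem}\label{most}
Let $\cA$ be a compact family with JSR one.

a) If $\cA$ is nonnegative, then $M_n\asymp G(n)$.

b) In general, for every $\varepsilon>0$ there is $c>0$ such that, for every $N$, the inequality $M_n\ge c\,G(N)$ holds for all but at most $\varepsilon N$ of the integers $n\in[1,N]$.
\end{theorem}

Together with Theorem~\ref{main}, part a) gives the following.

\begin{corollary}
In discrete and in continuous time, the functions $M$ of positive marginal systems are, up to the equivalence $\asymp$, exactly the doubling functions.
\end{corollary}

The exceptional lengths in part b) cannot be removed.

\begin{theorem}\label{dip}
There are a pair of rational matrices with JSR one and a sequence of integers $n\to\infty$ along which $M_n/G(n)\to0$ and $M_n/M_{2n}\to0$. In particular, both inequalities in (\ref{vm}) fail.
\end{theorem}

We use two standard facts (see~\cite{J}). The JSR of a block triangular family is the largest JSR of its diagonal blocks. If the JSR is one, then in any submultiplicative norm there is a product of each length with norm at least one.

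\begin{lemma}\label{crit}
Let $E$ be a matrix such that the family $\{(I-E)A:\ A\in\cA\}$ has JSR less than one. Then for every $t\ge0$ there is a product $\Pi$ of length at most $t$ with $G(t)\le C(1+\|E\Pi\|)$.
\end{lemma}

{\tt Proof.} Let $\Pi_s=A_s\cdots A_1$ and $B_s=(I-E)A_s$. Iterating $\Pi_s=E\Pi_s+B_s\Pi_{s-1}$, we get
$$
\Pi_n\ =\ B_n\cdots B_1+\sum_{s=1}^nB_n\cdots B_{s+1}\,E\Pi_s .
$$
The norms of the products of the $B_s$ decay exponentially with their length, and the lemma follows.
\eop

{\tt Proof of Theorem~\ref{most}.}

{\bf a)} Draw an edge $i\to j$ if $A_{ji}>0$ for some $A\in\cA$. The strongly connected components of this graph put $\cA$ in block triangular form. Call a component critical if its block has JSR one. Lemma~\ref{crit} applies to the coordinate projection $E$ onto the union of the critical components. Let $\Pi$, of length $s\le n$, be the product it gives for $t=n$.

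Let $i$ belong to a critical component. There are a product $W$ of length $n-s$ and an index $j$ in this component with $\|We_j\|\ge1$. There is also a product $W'$ of length less than $d$, depending only on $i$ and $j$, with $W'_{ji}>0$. By nonnegativity, $\|WW'\Pi\|\ge c\,\Pi_{il}$ for every $l$. By (\ref{step}), $\|WW'\Pi\|\le CM_n$. Hence $\|E\Pi\|\le CM_n$ and $G(n)\le CM_n$.

\smallskip

{\bf b)} Let $\fA$ be the real unital algebra generated by $\cA$. It is spanned by finitely many products. Put $\fA$ in block triangular form with irreducible diagonal blocks, and let $\fJ$ be the ideal of its elements with zero diagonal blocks. Then $\fJ^d=0$, and $\fA/\fJ$ is a direct sum of simple algebras $S_i$. The JSR of a compact family in $\fA$ is the largest JSR of its images in the $S_i$.

Call $S_i$ critical if the image of $\cA$ in it has JSR one. Idempotents lift modulo a nilpotent ideal, so there is an idempotent $E\in\fA$ whose image is the sum of the units of the critical $S_i$. Lemma~\ref{crit} applies to $E$.

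We claim that for every integer $h\ge1$ there is $V_h\in E\fA E$ such that $V_h-E\in\fJ$, and $V_h$ is a linear combination of products of lengths between $h$ and $h+C$, the moduli of whose coefficients sum to at most $C$. Here $C$ does not depend on $h$.

Indeed, fix a critical $S_i$, a submultiplicative norm on it, and a basis $b_\alpha$. By simplicity, for every $w\ne0$ in $S_i$ the linear map $(c_{\alpha\beta})\mapsto\sum c_{\alpha\beta}b_\alpha wb_\beta$ is onto $S_i$. By compactness of the unit sphere, the unit of $S_i$ has a preimage of size at most $C/\|w\|$. Take for $w$ the image of a product $W$ of length $h$ with $\|w\|\ge1$. Replace $w$ by $W$, replace the $b_\alpha$ by fixed lifts in $E\fA E$, and sum over the critical $S_i$. This gives $V_h$.

Fix an integer $R\ge(2d+1)/\varepsilon$. From now on, constants may depend on $R$. Since $G$ is doubling, Lemma~\ref{crit} gives a product $\Pi$ of length $s\le N/R$ with $G(N)\le C(1+\|E\Pi\|)$. For $j\ge1$,
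$$
V_h^{\,j}\,\Pi\ =\ \sum_{i=0}^{d-1}\binom ji(V_h-E)^iE\Pi .
$$
The right-hand side is a polynomial in $j$ of degree less than $d$, whose value at $j=0$ is $E\Pi$. For real $\tau>0$, take $h=\lceil\tau\rceil$. If $R<j\le2R$, then $0\le jh-\lceil j\tau\rceil\le2R$, and (\ref{step}) gives
$$
\|V_h^{\,j}\Pi\|\ \le\ CM_{s+\lceil j\tau\rceil}.
$$
By Lagrange interpolation and the bound $M\ge1$, we have $G(N)\le C\max_jM_{s+\lceil j\tau\rceil}$, where $j$ runs over any $d$ distinct integers in $(R,2R]$.

Call $n$ {\em low} if $M_n<c\,G(N)$, where $c$ is a sufficiently small constant. We have shown that, for each $\tau$, the number $s+\lceil j\tau\rceil$ is low for fewer than $d$ integers $j\in(R,2R]$. Integrate this count over $\tau\in(0,N/R]$. Each low $n\in(s,s+N]$ contributes $\sum_{R<j\le2R}1/j\ge\frac12$. So there are at most $2dN/R$ of them, and $[1,N]$ contains at most $s+2dN/R\le\varepsilon N$ low integers.
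\eop

For the counterexample we use the language of rational series~\cite{BR}. A function $F$ on words is {\em recognizable} if $F(b_1\dots b_n)=\beta^TA_{b_n}\cdots A_{b_1}\alpha$ for some rational matrices $A_b$ and vectors $\alpha,\beta$. Direct sums and tensor products show that sums and pointwise products of recognizable functions are recognizable.

In a representation of minimal dimension, the images of $\alpha$ under all products span the space, and so do the images of $\beta$ under their transposes. Each entry of the product along a word $v$ is then a fixed linear combination of finitely many values $F(v'vv'')$. Hence the matrices of this representation satisfy
\begin{equation}\label{min}
c\max_{|v|=n}|F(v)|\ \le\ M_n\ \le\ C\max_{n\le|v|\le n+C}|F(v)| .
\end{equation}
We shall build $F$ that is close to a large multiple of $|v|-N$ at each of a sparse sequence of scales $N$.

\medskip

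{\tt Proof of Theorem~\ref{dip}.}

{\bf 1) The function $F$.} For a binary word $w$ let
$$
q(w)=64^{|w|},\qquad p(w)=\bigl(|w|-8^{|w|_1}\bigr)^2/q(w)\ \in\ [0,1].
$$
Each word in the alphabet $\{0,1,\#\}$ has a unique form $v=w_1\#\cdots\#w_m$ with binary, possibly empty, {\em pieces} $w_j$. Start from $(a,X,Y,W)=(1,0,0,0)$. For each piece in turn, with $q=q(w_j)$ and $p=p(w_j)$, apply
\begin{gather*}
a'=(1-q^{-4})(1-p)\,a,\qquad X'=(1-q^{-3})X+q^{-1},\\
Y'=Y+q^{-3},\qquad W'=W+q^{-1}X .
\end{gather*}
With the final values, set $F(v)=a\,(|v|\,Y-W)$. Clearly $F(v)=O((|v|+1)^2)$.

After adding a constant coordinate, the update is a matrix $H(w_j)$ with recognizable entries. So $H(w)=LA_wR$ for some fixed matrices $L,R,A_0,A_1$, where $A_w$ is the product along $w$. Putting $A_\#=RL$, we get $LA_vR=H(w_m)\cdots H(w_1)$. Hence $a,Y,W$ are recognizable functions of $v$, and so is $F$.

Fix a large $k$ and put $\ell=8^k$, $Q=64^\ell$, $N=Q^4$. A direct computation shows that
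$$
Z\ =\ W-NY+Q^2X
$$
is unchanged by pieces of length $\ell$.

\smallskip

{\bf 2) Lengths close to $N$.} Let $\bigl||v|-N\bigr|\le Q^3$, so that $m\le2N$. Put
$$
\Lambda=\sum_j\bigl(q(w_j)^{-4}+p(w_j)\bigr),\qquad \sigma=\sum_{j:\ |w_j|\ne\ell}q(w_j)^{-1}.
$$
The final value of $a$ lies in $[0,e^{-\Lambda}]$. Consider a piece of length other than $\ell$. If $p\ne0$, then $q^{-1}\le p$. If $p=0$, then its length is a power of 8. In that case either $q\le Q^{1/8}$, so that $q^{-1}\le Q^{3/8}q^{-4}$, or $q\ge Q^8$. Therefore
$$
\sigma\ \le\ Q^{3/8}\Lambda+2NQ^{-8}\ \le\ Q^{3/8}\Lambda+1 .
$$
Pieces of length $\ell$ move $X$ towards $Q^2$, and any other piece increases $X$ by at most $q^{-1}$. So $0\le X\le Q^2+\sigma$ throughout. A piece of length other than $\ell$ changes $Z$ by at most
$$
q^{-1}\bigl(X+N+Q^2(1+X)\bigr)\ \le\ 4q^{-1}N(1+\sigma).
$$
Thus $|Z|\le4N\sigma(1+\sigma)$ and $|W-NY|\le4N(1+\sigma)^2$. Also $Y\le2NQ^{-3}+\sigma$, so $\bigl||v|-N\bigr|\,Y\le2N(1+\sigma)$. Altogether,
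\begin{equation}\label{small}
|F(v)|\ \le\ 6Ne^{-\Lambda}\bigl(2+Q^{3/8}\Lambda\bigr)^2\ \le\ CNQ^{3/4}.
\end{equation}

{\bf 3) Lengths close to $N/2$ and $2N$.} Let all $m$ pieces equal $1^k0^{\ell-k}$, so that $p=0$. Choose $m$ so that $|v|=m(\ell+1)-1$ is within $\ell+1$ of $N/2$ or of $2N$, and call the resulting words $v_-$ and $v_+$. For both of them, $a=(1-1/N)^m\ge\frac12$, $Z=0$, $0\le Q^2X\le N$ and $Y=mQ^{-3}\asymp Q/\ell$. Hence
\begin{equation}\label{large}
|F(v_\pm)|\ =\ a\,\bigl|(|v_\pm|-N)Y+Q^2X\bigr|\ \ge\ cNQ/\ell .
\end{equation}

{\bf 4) Two letters.} Decode a binary word in pairs of bits by $00\mapsto0$, $01\mapsto1$ and $10,11\mapsto\#$, ignoring a last unpaired bit, and then apply $F$. The resulting function is recognizable: use three copies of the space to remember the pending bit, if any. Take the pair of matrices of its minimal representation, and let $n=|v_+|=2N+O(\ell)$.

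Binary words of lengths between $n$ and $n+C$ decode to words of length $N+O(\ell)$. So (\ref{min}) and (\ref{small}) give $M_n\le CNQ^{3/4}$. By (\ref{min}) and (\ref{large}), both $M_{2|v_-|}$ and $M_{2n}$ are at least $cNQ/\ell$. Since $2|v_-|<n$ and $\ell Q^{-1/4}\to0$ as $k\to\infty$, both ratios in the theorem tend to zero. Finally, $M$ is unbounded and at most quadratic, so the JSR is one.
\eop

\section{Open problems}

For $K<2^{1/5}$, step~1 of Section~3 uses three $6\times6$ matrices. By the proof of Corollary~\ref{slow}, arbitrarily slow growth therefore occurs for finite families in dimension six. In dimension two, a marginally unstable finite family grows linearly~\cite{Mo2}.

\begin{opq}
What is the smallest dimension in which finite families can have arbitrarily slow unbounded growth in discrete time?
\end{opq}

Our pair in continuous time is not positive, and our positive system in continuous time has three matrices.

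\begin{opq}
Is every doubling function the rate of growth of two Metzler matrices?
\end{opq}

Finally, for systems that are not positive, our results determine the possible behaviour of $M$ only outside the exceptional lengths of Theorem~\ref{most}.

\begin{opq}
How small can $M_n/G(n)$ be at the exceptional lengths, and how can these lengths be distributed?
\end{opq}

\end{document}
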